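\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\eb}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Fr}{F}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{Almost complete intersection numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
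We determine the structure of almost complete intersection numerical semigroups in every embedding dimension $e$. Up to gluing with complete intersections, they are the semigroups presented by a circulation on a directed graph which has no two disjoint cycles. We read the pseudo-Frobenius numbers and their row-factorization matrices from this graph. It follows that the type is at most $2\cdot 3^{e-3}$ and that it can be as large as $2^{\lfloor e/3\rfloor}$. The bound $e-1$ for the type, known for $e\le 4$, fails for $e=6$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H=\langle n_1,\ldots,n_e\rangle$ be a numerical semigroup with $e$ minimal generators, and let $K$ be a field. The semigroup ring $K[H]$ is the quotient of $S=K[x_1,\ldots,x_e]$ by a binomial prime ideal $I_H$ of height $e-1$. So the minimal number $\mu(I_H)$ of generators of this ideal is at least $e-1$. One calls $H$ a \emph{complete intersection} if $\mu(I_H)=e-1$, and an \emph{almost complete intersection} if $\mu(I_H)=e$.

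\medskip
Delorme \cite{De} proved in 1976 that the complete intersections are the semigroups obtained from copies of $\NN$ by repeated gluing. For almost complete intersections we know of such a description only in special cases. Herzog \cite{H} treated $e=3$, where the type is $2$, and Eto \cite{E} treated $e=4$, where the type is at most $3$. Kunz \cite{Ku} showed that the type is never $1$. Ideals generated by critical binomials were studied by Alc\'antar and Villarreal \cite{AV} and by Katsabekis and Ojeda \cite{KO}, and a family with arbitrary $e$ was given by Garc\'ia-S\'anchez, Llena and Ojeda \cite{GLO}. Very recently Eto, Matsuoka, Moscariello, Numata, Sammartano and Watanabe \cite{EMMNSW} classified, for every $e$, the almost complete intersections which are almost symmetric. These have type $2$.

In this paper we solve the classification problem with no restriction on $e$ and no symmetry assumption. We also answer, in the negative, the question whether the type of an almost complete intersection is always less than $e$. To our knowledge this question goes back to Kunz.

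\medskip
Our interest in row-factorization matrices comes from the paper \cite{HW} of Herzog and Watanabe on almost symmetric semigroups with $4$ generators. They first find the pattern of zeros in Moscariello's row-factorization matrices \cite{Mo}. The exponents are then almost free, the relations appear as differences of rows, and the type is decided by the pattern. For arbitrary $e$ we work with a directed graph. Its vertices carry the relations, a pseudo-Frobenius number is a suitable cyclic ordering of the vertices, and the rows of its $\RF$-matrix come from the choices of a first vertex.

\medskip
In the first part of the paper we prove a lemma on Ap\'ery sets and study semigroups presented by a weighted directed graph. Theorem~\ref{PF} gives their pseudo-Frobenius numbers and shows that their type depends only on the graph.

In the second part we prove the structure theorem, Theorem~\ref{main}. An almost complete intersection which is not a gluing is presented by a graph without two disjoint cycles, in which each vertex stands for a complete intersection and has at least two entering and two leaving arcs. Conversely, every semigroup with such a presentation is an almost complete intersection. Directed graphs without two disjoint cycles have been classified by McCuaig \cite{Mc}.

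In the last section we deduce that the largest type of an almost complete intersection with $e\ge 6$ generators lies between $2^{\lfloor e/3\rfloor}$ and $2\cdot 3^{e-3}$. For example, $\langle 47,55,62,74,84,86\rangle$ has six minimal relations and type six.

\medskip
Several of our tools are borrowed from the theory of chip-firing. Parts of Section~\ref{sec:3} adapt Dhar's burning algorithm \cite{Dh} and the description of non-effective divisors by vertex orderings, due to Baker and Norine \cite{BN} and, for directed graphs, to Amini and Manjunath \cite{AM}. For the lattice ideals of such games see \cite{PPW}. Coherent cyclic orders are taken from Bessy and Thomass\'e \cite{BT}. The merging of generators in Section~\ref{sec:4} is a variant of Delorme's procedure. For ideals generated by critical binomials, statements equivalent to Lemma~\ref{stable} and to the existence of the vector $\lambda$ in Section~\ref{sec:4} are proved in \cite{EMMNSW}.

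\section{Basic concepts}
\label{sec:1}

We collect here our notation and the known results that we use.

\medskip\noindent
\emph{Submonoids of $\NN$.} Let $M\ne 0$ be a submonoid of $\NN$, and let $G(M)\subset\ZZ$ be the group it generates. Dividing by the greatest common divisor turns $M$ into a numerical semigroup, and we apply to $M$ the terms used for that semigroup. We put $\Fr(M)=\max (G(M)\setminus M)$. For example, $\Fr(n\NN)=-n$. For $0\neq a\in M$ the Ap\'ery set is
\[
\Ap(a,M)=\{h\in M : h-a\notin M\}.
\]
The set $\PF(M)$ of pseudo-Frobenius numbers consists of the $f\in G(M)\setminus M$ with $f+h\in M$ for all $0\ne h\in M$. Its cardinality is the type $t(M)$. A complete intersection is symmetric, which means that for $z\in G(M)$ exactly one of $z$ and $\Fr(M)-z$ lies in $M$. By Kunz \cite{Ku}, an almost complete intersection is not symmetric.

If $f\in\PF(H)$, an \emph{$\RF$-matrix} of $f$ is an integer $e\times e$ matrix $(r_{ij})$ with $r_{ii}=-1$, $r_{ij}\ge 0$ for $i\ne j$, and $\sum_j r_{ij}n_j=f$ for all $i$.

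\medskip\noindent
\emph{Moves and gluing.} We grade $S$ by $\deg x_i=n_i$. A binomial $p-q\in I_H$ defines a \emph{move}, which replaces a monomial $pr$ by $qr$, or conversely. A set of binomials generates $I_H$ if and only if any two monomials of equal degree are connected by its moves.

Suppose the minimal generators of $M$ are divided into two non-empty sets, which generate $M_1$ and $M_2$. If $G(M_1)\cap G(M_2)=d\ZZ$ with $d\in M_1\cap M_2$, then $M$ is the \emph{gluing} of $M_1$ and $M_2$ \emph{in degree $d$}. In this case
\begin{equation}\label{glue}
\mu(I_M)=\mu(I_{M_1})+\mu(I_{M_2})+1\quad\text{and}\quad t(M)=t(M_1)\,t(M_2),
\end{equation}
see \cite{R} and \cite{N}. So a gluing is an almost complete intersection if and only if one part is an almost complete intersection and the other is a complete intersection. Its type is then the type of the former part.

\medskip\noindent
\emph{Digraphs.} Our directed graphs (digraphs) have no loops and no parallel arcs, but $u\to v$ and $v\to u$ may both be arcs. Paths and cycles are directed and do not repeat vertices. A digraph is \emph{intercyclic} if any two cycles have a common vertex. From McCuaig's work we need only the following, and only in Section~\ref{sec:5}.

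\begin{Theorem}[McCuaig \cite{Mc}]\label{McCuaig}
An intercyclic digraph has a set of at most three vertices which meets every cycle.
\end{Theorem}

Let $\pi$ be a linear order of the vertices. An arc $u\to v$ is \emph{forward} if $u<_\pi v$, and \emph{backward} otherwise. The \emph{index} of a cycle is the number of its backward arcs. The order is \emph{coherent} if each arc lies on a cycle of index $1$. Two orders are \emph{equivalent} if they give the same index to every cycle. For instance, a \emph{rotation}, which moves the first vertex to the end, produces an equivalent order.

\section{On differences of elements of Ap\'ery sets}
\label{sec:2}

If $M=\NN$, every integer $w$ with $|w|<\alpha$ is a difference of two elements of $\Ap(\alpha,M)$. In Section~\ref{sec:4} we need a substitute for this fact in complete intersections.

\begin{Definition}
An element $0\ne\alpha\in M$ is \emph{good} if
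\[
w\in \Ap(a,M)-\Ap(\alpha,M)
\]
for all $0\ne a\in M$ and all $w\in G(M)$ with $w\notin M$ and $-w\notin M$.
\end{Definition}

\begin{Lemma}\label{difference}
Let $\alpha$ be good, and let $w\in G(M)$ satisfy $w-\alpha\notin M$ and $-w-\alpha\notin M$. Then $w\in\Ap(\alpha,M)-\Ap(\alpha,M)$.
\end{Lemma}

\begin{proof}
If $w$ or $-w$ lies in $M$, then it lies in $\Ap(\alpha,M)$, and so does $0$. Otherwise use the definition with $a=\alpha$.
\end{proof}

\begin{Proposition}\label{good}
Suppose that $M$ is built from cyclic monoids by successive gluings, performed in this order in degrees $d_1,\ldots,d_k$, and that $d_i-d_j\notin M\setminus\{0\}$ for $i<j$. Let $0\ne\alpha\in M$ be such that $d_i-\alpha\notin M\setminus\{0\}$ for all $i$. Then $\alpha$ is good.
\end{Proposition}

\begin{proof}
We use induction on $k$. For $k=0$ there is no $w$ to consider. Let $M$ be the gluing of $M_1$ and $M_2$ in degree $d=d_k$. By induction $d$ is good in $M_1$ and in $M_2$, and $\alpha$ is good in $M_i$ whenever $\alpha\in M_i$. We write $\Ap(\cdot)$ and $\Ap_i(\cdot)$ for Ap\'ery sets in $M$ and $M_i$.

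If $z\in G(M_1)$ and $h\in\Ap_2(d)$, then $z+h\in M$ only if $z\in M_1$. Indeed, $z+h=h_1+h_2$ with $h_i\in M_i$ forces $h_2=h+jd$ with $j\ge0$, and then $z=h_1+jd$. Hence, for $0\ne a_i\in M_i$,
\begin{equation}\label{sums}
\Ap_1(a_1)+\Ap_2(d)\subset\Ap(a_1),\qquad \Ap_1(d)+\Ap_2(a_2)\subset\Ap(a_2).
\end{equation}
Note also that $\Ap(a')\subset\Ap(a)$ if $a-a'\in M$.

Let $a$ and $w$ be as in the definition. By the last remark and by symmetry we may assume $a\in M_1$. If $\alpha\notin M_1$, we fix $0\ne a_2\in M_2$ with $\alpha-a_2\in M$, so that $\Ap(a_2)\subset\Ap(\alpha)$. Write $w=w_1+w_2$ with $w_i\in G(M_i)$, and put
\[
w_1(j)=w_1+jd,\qquad w_2(j)=w_2-jd .
\]
Let $r$ be the largest $j$ with $-w_1(j)\in M_1$, and $s$ the largest $j$ with $w_2(j)\in M_2$.

\medskip
Case 1: $s>r$. Then $w_2(s)\in\Ap_2(d)$ and $-w_1(s)\notin M_1$. Also $w_1(s)\notin M_1$, since $w\notin M$. So $w_1(s)=q-p$ with $q\in\Ap_1(a)$, where we can take $p\in\Ap_1(\alpha)$ if $\alpha\in M_1$, and $p\in\Ap_1(d)$ otherwise. By (\ref{sums}), $w=(q+w_2(s))-p$ has the required form.

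\medskip
Case 2: $s\le r$. Then $h=-w_1(r)\in\Ap_1(d)$ and $w_2(r)-d\notin M_2$. Also $-w_2(r)\notin M_2$, since $-w\notin M$. So either $w_2(r)\in\Ap_2(d)$, or the goodness of $d$ applies to $-w_2(r)$. In both cases, for any $0\ne b\in M_2$ we can write $w_2(r)=q-p$ with $q\in\Ap_2(d)$ and $p\in\Ap_2(b)$. Then $w=q-(h+p)$. By (\ref{sums}) this has the required form if $\alpha\notin M_1$ (take $b=a_2$), and also if $\alpha\in M_1$ and $h\in\Ap_1(\alpha)$ (take $b=d$).

There remains the case that $\alpha\in M_1$ and $h-\alpha\in M_1$. Consider $w_1(r+1)=d-h$. Its negative is not in $M_1$, so it is non-zero. It is not in $M_1$ either, because $d-\alpha\notin M\setminus\{0\}$. Thus $w_1(r+1)\in\Ap_1(a)-\Ap_1(\alpha)$. Neither $w_2(r+1)-d$ nor $-w_2(r+1)-d=-w_2(r)$ lies in $M_2$. So $w_2(r+1)\in\Ap_2(d)-\Ap_2(d)$ by Lemma~\ref{difference}. We add the two expressions and use (\ref{sums}).
\end{proof}

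\section{Semigroups presented by a digraph and their $\RF$-matrices}
\label{sec:3}

Let $\{1,\ldots,e\}$ be partitioned into \emph{blocks} $B_v$, $v\in V$. We put
\[
H_v=\langle n_i: i\in B_v\rangle\quad\text{and}\quad F_v=\Fr(H_v).
\]
A \emph{divisor} is an element $c=(c_v)$ of $\bigoplus_v G(H_v)$, and its \emph{degree} is $\sum_v c_v$. It is \emph{effective} if $c_v\in H_v$ for all $v$. So $H$ is the set of degrees of effective divisors.

Let $D$ be a digraph on $V$ whose arcs $u\to v$ have weights $0\ne m_{uv}\in H_v$. We set $m_{uv}=0$ if there is no such arc. For $z\in\ZZ^V$ define the divisor $\partial z$ by
\[
(\partial z)_v=\sum_u m_{uv}(z_u-z_v).
\]

\begin{Definition}\label{presentation}
These data form a \emph{digraph presentation} of $H$ if $D$ is strongly connected and the following holds:
\begin{enumerate}
\item[(P1)] each $H_v$ is a complete intersection;
\item[(P2)] the weights form a circulation, that is, $\sum_u m_{uv}=\sum_u m_{vu}$ for each $v$;
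\item[(P3)] each divisor of degree $0$ has the form $\partial z$.
\end{enumerate}
We denote the sum in (P2) by $\alpha_v$.
\end{Definition}

By (P2), $\partial z$ always has degree $0$. Adding $\partial\eb_v$ to a divisor is called \emph{firing} $v$. It subtracts $\alpha_v$ at $v$ and adds $m_{vu}$ at each $u\ne v$. We say that a set $U\subset V$ \emph{can fire} in $c$ if
\[
c_v-\sum_{u\notin U}m_{uv}\in H_v\quad\text{for all } v\in U.
\]
These numbers are the components on $U$ of $c+\partial\one_U$. Outside $U$, firing $U$ adds elements of the $H_v$.

\begin{Remark}
Condition (P3) is a single equation. Let $G(H_v)=g_v\ZZ$ with $g_v>0$. After one coordinate is deleted, the divisors of degree $0$ form a lattice of index $\prod_v g_v$ in $\ZZ^{|V|-1}$, because the $g_v$ have greatest common divisor $1$. So (P3) says that the corresponding principal minor of the matrix $-\partial$ equals $\prod_v g_v$.
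\end{Remark}

\subsection{The defining ideal}
For each arc $u\to v$ choose a monomial $X_{uv}$ of degree $m_{uv}$ in the variables of $B_v$, and put
\[
\phi_v=\prod_{u\to v}X_{uv}-\prod_{v\to u}X_{vu}\in I_H .
\]

\begin{Proposition}\label{sufficient}
Let $H$ have a digraph presentation in which $D$ is intercyclic and all out-degrees are at least $2$. Then the $\phi_v$, together with $|B_v|-1$ binomial relations defining $H_v$ for each $v$, generate $I_H$ minimally. In particular, $H$ is an almost complete intersection.
\end{Proposition}

\begin{proof}
Modulo the relations of the blocks, monomials are effective divisors and the move of $\phi_v$ is the firing of $v$. Let $c$ and $c'=c+\partial z$ be effective, with $z$ not constant. Let $U$ be the set where $z$ is maximal. For $v\in U$ we have $c_v=c'_v+\sum_u m_{uv}(z_v-z_u)$, so $U$ can fire in $c$. Firing it lowers $\max z-\min z$. By (P3) and induction it suffices to connect $c$ with $c''=c+\partial\one_U$.

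If $U$ contains no cycle, order it so that all arcs inside $U$ are forward, and fire its vertices one at a time. When its turn comes, $v$ carries $c_v+\sum_{u\in U}m_{uv}\in\alpha_v+H_v$. So all intermediate divisors are effective. If $U$ contains a cycle, then $V\setminus U$ contains none. This set can fire in $c''$, with result $c$, and the same argument applies. Hence our $e$ binomials generate $I_H$.

At the point with $x_i=1$ for $i\in B_v$ and $x_i=0$ otherwise, all these binomials vanish except $\phi_v$. So no $\phi_v$ can be omitted. The exponent vectors of the $\phi_v$ add up to zero. So if a relation of a block is omitted, the remaining exponent vectors span a lattice of rank at most $e-2$, and the remaining binomials cannot generate $I_H$.
\end{proof}

\begin{Remark}\label{minimalgens}
The proof does not use that $n_1,\ldots,n_e$ generate $H$ minimally. If all monomials of the listed binomials are products of at least two variables, then minimality follows from the proposition.
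\end{Remark}

\subsection{Pseudo-Frobenius numbers}
In this subsection the digraph presentation is arbitrary. For a linear order $\pi$ of $V$ define the divisor $\nu_\pi$ and its degree $f_\pi$ by
\[
(\nu_\pi)_v=F_v+\sum_{u<_\pi v}m_{uv},\qquad f_\pi=\sum_v F_v+\sum_{u<_\pi v}m_{uv}.
\]
A circulation is a non-negative linear combination of cycles. Hence equivalent orders have the same total weight of backward arcs, and so the same $f_\pi$.

\begin{Lemma}\label{first}
Let $z\in\ZZ^V$, and let $v$ be the first vertex in the order $\pi$ at which $z$ is maximal. Then $(\nu_\pi+\partial z)_v\notin H_v$. In particular, $f_\pi\notin H$.
\end{Lemma}

\begin{proof}
We have $z_v-z_u\ge1$ for $u<_\pi v$, and $z_v-z_u\ge0$ for all $u$. So the component lies in $F_v-H_v$, which is disjoint from $H_v$. The last statement follows from (P3).
\end{proof}

The next lemma produces the rows of an $\RF$-matrix.

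\begin{Lemma}\label{rows}
Let $\pi$ be coherent and $r\in V$. Then there is an order $\pi_r$, equivalent to $\pi$ and starting with $r$, such that $(\nu_{\pi_r})_v\in H_v$ for all $v\ne r$. Consequently $f_\pi\in\PF(H)$.
\end{Lemma}

\begin{proof}
Let $\omega(u,v)$ be $1$ on backward arcs and $0$ on forward arcs. Let $z_v$ be the least number of backward arcs on a path from $r$ to $v$, and put $\omega'(u,v)=\omega(u,v)+z_u-z_v$. Then $\omega'\ge0$, and $\omega'$ has the same sum as $\omega$ on each cycle. By coherence $\omega'\le1$.

The set $A$ of arcs with $\omega'=0$ contains no cycle. By coherence it is maximal with this property. Moreover, every vertex is reached from $r$ by a path in $A$. Choose $\pi_r$ so that all arcs of $A$ are forward. By maximality $A$ is exactly the set of forward arcs of $\pi_r$. So $\pi_r$ is equivalent to $\pi$ and starts with $r$. Each $v\ne r$ is entered by an arc of $A$, and therefore $(\nu_{\pi_r})_v\in H_v$.

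For $i\in B_r$ we have $F_r+n_i\in H_r$. Hence $f_\pi+n_i=f_{\pi_r}+n_i\in H$. Since $r$ is arbitrary and $f_\pi\notin H$, we get $f_\pi\in\PF(H)$.
\end{proof}

If each block consists of a single generator $n_v$, then the vectors $\bigl((\nu_{\pi_r})_v/n_v\bigr)_{v\in V}$, for $r\in V$, are the rows of an $\RF$-matrix of $f_\pi$.

\begin{Theorem}\label{PF}
Let $H$ have a digraph presentation. Then the following holds:
\begin{enumerate}
\item[(i)] $\PF(H)=\{f_\pi:\pi\text{ is coherent}\}$.
\item[(ii)] For coherent orders, $f_\pi=f_\sigma$ if and only if $\pi$ and $\sigma$ are equivalent.
\end{enumerate}
Thus $t(H)$ is the number of equivalence classes of coherent orders of $D$.
\end{Theorem}

\begin{proof}
(i) One inclusion is Lemma~\ref{rows}. Let $f\in\PF(H)$, and let $1\in B_r$. Since $f+n_1\in H$, there is a divisor $c$ of degree $f$ with $c_v\in H_v$ for $v\ne r$. As long as some non-empty set $U\subset V\setminus\{r\}$ can fire, we fire it. The components at $v\ne r$ stay in $H_v$ and $c_r$ does not decrease, so all components stay bounded. If the process did not stop, strong connectivity would give an arc from a vertex which fires infinitely often to one which does not. The component at the latter would be unbounded. So the process stops.

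We now build an order $\pi$, starting with $r$. If $U$ is the set of vertices not yet chosen, we choose next a vertex $v\in U$ with $c_v-\sum_{u\notin U}m_{uv}\notin H_v$. As $H_v$ is symmetric, $(\nu_\pi)_v-c_v\in H_v$. The same holds for $v=r$, because $f\notin H$ implies $c_r\notin H_r$. So $f_\pi-f\in H$. Since $f_\pi\notin H$, we obtain $f=f_\pi$.

Suppose that an arc $u\to v$ lies on no cycle of index $1$. After rotations we may assume that $v$ comes first. Then $u\to v$ is backward, and together with the forward arcs it forms no cycle. Let $\sigma$ be an order for which all these arcs are forward. Then $0\ne f_\sigma-f_\pi\in H$, so $f_\sigma\in H$, contrary to Lemma~\ref{first}. Hence $\pi$ is coherent.

(ii) Suppose $f_\pi=f_\sigma$. We fix $r$ and replace $\pi,\sigma$ by $\pi_r,\sigma_r$. By (P3), $\nu_\sigma=\nu_\pi+\partial z$ for some $z$. Lemma~\ref{first} shows that $z$ is maximal at $r$. By symmetry so is $-z$. Hence $z$ is constant and $\nu_\pi=\nu_\sigma$.

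We show by induction along $\pi$ that the forward arcs entering $v$ are the same for both orders. Let $P$ be the set of vertices before $v$ in $\pi$. By induction, each $\sigma$-forward arc ending in $P$ starts in $P$. So there is no $\sigma$-forward path from $v$ to $P$. As $\sigma$ is coherent, all arcs from $P$ to $v$ are $\sigma$-forward. Since $(\nu_\pi)_v=(\nu_\sigma)_v$, no other arc entering $v$ is $\sigma$-forward.
\end{proof}

\begin{Examples}
In these examples each block is a single generator.

(1) The digraph with $3$ vertices and all $6$ arcs is intercyclic and has two classes of coherent orders. It gives the non-symmetric semigroups with $3$ generators \cite{H}.

(2) Take a cycle of length $e-1\ge 2$ and join a further vertex to each of its vertices in both directions. This wheel is intercyclic. An order starting with the hub is coherent if and only if exactly one arc of the rim is backward. So the type is $e-1$. Compare the ideals of Northcott type in \cite{GLO}.

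(3) The almost symmetric almost complete intersections of \cite{EMMNSW} have $e=2e'+1$. They belong to the digraph on $\ZZ/e\ZZ$ with arcs $i\to i+1$ and $i\to i+e'+1$.
\end{Examples}

\section{The structure theorem for almost complete intersections}
\label{sec:4}

We come to our main result.

\begin{Theorem}\label{main}
A numerical semigroup $H$ is an almost complete intersection if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $H$ is the gluing of a complete intersection and an almost complete intersection;
\item[(ii)] $H$ has a digraph presentation in which $D$ is intercyclic and all in-degrees and out-degrees are at least $2$.
\end{enumerate}
\end{Theorem}

Both conditions are sufficient, by (\ref{glue}) and Proposition~\ref{sufficient}. In the rest of this section, $H$ is an almost complete intersection which is not a gluing. We first find the blocks.

\begin{Proposition}\label{blocks}
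There is a partition of the generators into at least two blocks $B_v$, and there are elements $0\ne\alpha_v\in H_v$ and $m_{vu}\in H_u$ with $\alpha_v=\sum_u m_{vu}$, such that the following holds:
\begin{enumerate}
\item[(i)] $H_v$ is a complete intersection, and $\alpha_v$ is good in $H_v$.
\item[(ii)] $m_{vv}=0$, and for each $v$ at least two of the $m_{vu}$ are non-zero.
\item[(iii)] $I_H$ is generated by the relations of the $H_v$ and by one binomial $\psi_v$ for each $v$, whose monomials represent the divisors $\alpha_v\eb_v$ and $\sum_u m_{vu}\eb_u$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We proceed in several steps.

\medskip
(1) We start with $e$ binomials generating $I_H$ and with the partition into singletons, and we merge blocks. At each stage, $|B|-1$ of the binomials are assigned to each block $B$. They involve only the variables of $B$ and define a cancellative monoid $\cM_B$ whose group has rank one, possibly with torsion. If there are $n$ blocks, then $n$ binomials remain. We regard them as moves on $\cM=\prod_B\cM_B$. They connect any two elements of equal degree.

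For $d>0$ let $\cM(d)$ be the set of elements of degree $d$. The remaining moves of degree less than $d$ divide it into \emph{classes}. As the generating set is minimal, the remaining binomials of degree $d$ form a spanning tree on the set of classes. We may replace them by the binomials of any other spanning tree.

Call a pair $(B,d)$ \emph{critical} if $\cM_B\cap\cM(d)$ is a union of classes which is neither empty nor all of $\cM(d)$. Suppose $n\ge2$. Then each block $B$ belongs to a critical pair. To see this, take the least $d$ for which $\cM_B\cap\cM(d)$ is neither empty nor all of $\cM(d)$. A move leading out of $\cM_B$ has one side in $\cM_B$ and the other side outside, so its degree is at least $d$.

\medskip
(2) Suppose that some $\cM(d)$ is the union of the sets $\cM_{B_i}\cap\cM(d)$ for critical pairs $(B_1,d),\ldots,(B_k,d)$, where necessarily $k\ge2$. Choose $p_i\in\cM_{B_i}\cap\cM(d)$. By (1) we may assume that the binomials identifying $p_1$ with $p_2,\ldots,p_k$ are among the remaining ones. We merge $B_1,\ldots,B_k$, one after another, and assign these binomials to the new block.

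The new monoid is cancellative. Indeed, two elements of $\cM_{B_1}\times\cM_{B_2}$ which differ by a multiple of $(p_1,-p_2)$ are connected by the corresponding move, and we can iterate. Since $(p_1,-p_2)$ has infinite order, each new binomial is a non-zerodivisor modulo the earlier ones. The old monoids $\cM_{B_i}$ embed into the new one. We also record:
\begin{equation}\label{private}
\text{every factorization of $d$ in $H$ uses only generators of the new block.}
\end{equation}
We repeat this step as long as possible.

\medskip
(3) We show that the procedure does not end with $n=1$. Otherwise one binomial remains, say of degree $d$, with sides $p,p'\in\cM$. The elements of degree $0$ in the group of $\cM$ form a finite group, of order $k$ say, which is generated by $p'-p$. Put $c(j)=|\cM(j)|\le k$.

The remaining move makes $\cM(j)$ a connected graph with at most $c(j-d)$ edges. So $c(j)\le c(j-d)+1$. On the other hand, $\cM(j)$ contains $p+\cM(j-d)$ and $p'+\cM(j-d)$, and these sets differ if $0<c(j-d)<k$. Hence, along each residue class modulo $d$, the values of $c$ are $0,\ldots,0,1,2,\ldots,k,k,\ldots$. This means that
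\[
\sum_j c(j)T^j=(1+T^d+\cdots+T^{(k-1)d})\sum_{h\in H}T^h .
\]
By (2), the left side is the Hilbert series of a complete intersection. So the Hilbert series $Q$ of $K[H]$ satisfies $Q(1/T)=-T^aQ(T)$ for some $a$. This implies that $H$ is symmetric \cite[Theorem 4.4]{S}, contradicting Kunz's theorem.

\medskip
(4) So we end with $n\ge2$. Call an element of $\cM$ \emph{mixed} if it has at least two non-zero components. Let $(B,d)$ be critical. Some element of $\cM(d)$ lies in no $\cM_C$ with $(C,d)$ critical. If it is not mixed, it lies in some $\cM_C$ with $(C,d)$ not critical. Then a move of degree less than $d$ leads out of $\cM_C\cap\cM(d)$. Its result still has a non-zero $C$-component, so it is mixed. In any case $\cM(d)$ contains a mixed element.

By (1), we may therefore assume that each critical pair $(B,d)$ has its own remaining binomial, with one side $p_B\in\cM_B$ and a mixed side $q_B$. There are at least $n$ critical pairs and only $n$ remaining binomials. So each block has exactly one such binomial, and there are no others.

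The only remaining move which applies to an element of $\cM_B$ replaces $p_B$ by $q_B$. Therefore:
\begin{equation}\label{alone}
\text{an element of $\cM_B$ which is not alone in its degree lies in $p_B+\cM_B$.}
\end{equation}
If two distinct elements of $\cM_B$ had the same degree, we could subtract $p_B$ from both, and so on indefinitely. Hence the degree map identifies $\cM_B$ with the submonoid of $\NN$ generated by the block. So each block generates a complete intersection, and the mergers in (2) were gluings. We index the blocks by $V$ and let $\alpha_v$ be the degree of $p_{B_v}$. We let the $m_{vu}$ be the components of $q_{B_v}$. Then (iii) holds.

\medskip
(5) If $m_{vv}\ne0$, then adding $F_v\eb_v$ to $\alpha_v\eb_v$ and to $\sum_um_{vu}\eb_u$ gives two distinct effective divisors of equal degree. By (\ref{alone}) we get $F_v\in H_v$, which is false. This proves (ii).

Finally, let $d$ be the degree of a merger as in (2). Let $d'$ be the degree of a later merger, or one of the $\alpha_v$. Then $d'$ has a factorization which is not confined to the block formed in degree $d$. By (\ref{private}), $d-d'\notin H$. The gluings belonging to a single merger all have the same degree. So Proposition~\ref{good} shows that $\alpha_v$ is good in $H_v$.
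\end{proof}

Let $D$ be the digraph on $V$ with an arc $v\to u$ whenever $m_{vu}\ne0$. It has no loops, and its out-degrees are at least $2$. As before, firing $v$ subtracts $\alpha_v$ at $v$ and adds $m_{vu}$ at each $u$. We do not know yet that (P2) holds. An effective divisor $c$ is called \emph{stable} if $c_v\in\Ap(\alpha_v,H_v)$ for all $v$.

\begin{Lemma}\label{stable}
Two stable divisors of the same degree are equal.
\end{Lemma}

\begin{proof}
Consider only firings which keep a divisor effective. If two distinct vertices can each be fired, then they can be fired one after the other, in either order and with the same result. Hence two divisors which are connected by firings and inverse firings can be brought to a common divisor by firings alone. By Proposition~\ref{blocks}(iii) this applies to any two effective divisors of equal degree. A stable divisor admits no firing.
\end{proof}

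\begin{Lemma}\label{strong}
The digraph $D$ is strongly connected.
\end{Lemma}

\begin{proof}
Suppose that no arc enters $v$. Then each binomial in Proposition~\ref{blocks}(iii) other than $\psi_v$ involves either only variables of $B_v$ or none of them. The exponent vectors of all these binomials generate the lattice of relations among the $n_i$. So $H$ is the gluing, in degree $\alpha_v$, of $H_v$ and the monoid generated by the other blocks. This has been excluded.

Now let $U$ be a strong component which no arc enters from outside. By what we have just seen, $|U|\ge2$. So each vertex of $U$ has an arc to a vertex of $U$. All our binomials vanish at the point whose coordinates are $0$ on the blocks of $U$ and $1$ elsewhere. Since $x_i^{n_j}-x_j^{n_i}\in I_H$ for all $i,j$, we must have $U=V$.
\end{proof}

The matrix $(m_{uv}/\alpha_u)$ is thus stochastic and irreducible. By the Perron--Frobenius theorem, the integer solutions of
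\begin{equation}\label{period}
\lambda_v\alpha_v=\sum_u\lambda_um_{uv}\qquad(v\in V)
\end{equation}
are the integer multiples of one vector $\lambda$ with positive entries. Condition (P2) says that all entries of $\lambda$ are $1$.

\begin{Lemma}\label{single}
A vertex $u$ with $\lambda_u=1$ is never the only in-neighbor of a vertex $v$.
\end{Lemma}

\begin{proof}
Otherwise $m_{uv}=\lambda_v\alpha_v$ by (\ref{period}). Modify $\psi_u$ by firing $v$ exactly $\lambda_v$ times in its second monomial. We still have generators of $I_H$, and now the variables of $B_v$ occur only in $\psi_v$ and in the relations of $H_v$. As in Lemma~\ref{strong}, $H$ is a gluing, a contradiction.
\end{proof}

The following lemma is the heart of the proof. We write $\one_C$ for the indicator vector of the vertex set of a cycle $C$.

\begin{Lemma}\label{twocycles}
There are no cycles $C$ and $C'$, distinct or not, with $\one_C+\one_{C'}\le\lambda$.
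\end{Lemma}

\begin{proof}
Suppose there are. For $z\in\NN^V$ put
\[
i_v(z)=\sum_uz_um_{uv}\in H_v,\qquad \kappa_v(z)=\max\{j: i_v(z)-j\alpha_v\in H_v\}.
\]
Define $\Phi(z)\in\NN^V$ by $\Phi(z)_v=\max\{\kappa_v(z),(\one_C)_v\}$. The map $\Phi$ preserves the componentwise order.

Let $z\le\lambda-\one_{C'}$. By (\ref{period}) we have $i_v(z)\le\lambda_v\alpha_v$, and the inequality is strict for $v\in C'$. Hence $\Phi$ maps the finite set $\{z:\one_C\le z\le\lambda-\one_{C'}\}$ to itself. Iterating $\Phi$ from $\one_C$, we reach a fixed point $z$ in this set.

Put $w_v=i_v(z)-z_v\alpha_v$. Since $z_v\ge\kappa_v(z)$, we have $w_v-\alpha_v\notin H_v$. If $z_v=\kappa_v(z)$, then $w_v\ge0$. Otherwise $v\in C$, $z_v=1$ and $i_v(z)>0$, so that $w_v>-\alpha_v$. In both cases $-w_v-\alpha_v\notin H_v$. As $\alpha_v$ is good, Lemma~\ref{difference} shows that $w=(w_v)$ is the difference of two stable divisors.

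These have the same degree, since $\sum_vw_v=0$. By Lemma~\ref{stable}, $w=0$. So $z$ solves (\ref{period}) and is an integer multiple of $\lambda$. This contradicts $\one_C\le z\le\lambda-\one_{C'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{twocycles}, $D$ is intercyclic. Suppose that $\lambda_v\ge2$ for some $v$. Split $v$ into a source and a sink. Give each other vertex $u$ the capacity $\lambda_u$, and give the arcs unlimited capacity. An integral flow of value $2$ would give two cycles through $v$ which contradict Lemma~\ref{twocycles}. Since $v$ lies on a cycle, the max-flow min-cut theorem yields a vertex $u\ne v$ with $\lambda_u=1$ which lies on every cycle through $v$.

Let $X$ be the set of vertices other than $u,v$ which can be reached from $v$ by a path avoiding $u$. Let $Y$ be the set of vertices other than $u,v$ from which $v$ can be reached by a path avoiding $u$. By the choice of $u$, the sets $X$ and $Y$ are disjoint. For the same reason, all arcs starting in $X\cup\{v\}$ end in $X\cup\{u\}$, and all arcs ending in $Y\cup\{v\}$ start in $Y\cup\{u\}$.

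As the out-degrees are at least $2$, each vertex of $X\cup\{v\}$ has an arc to a vertex of $X$. So $X$ contains a cycle, and therefore $Y$ contains none. Then some vertex of $Y\cup\{v\}$ has no in-neighbor in $Y$. Its only in-neighbor is $u$, contrary to Lemma~\ref{single}.

Hence $\lambda_v=1$ for all $v$, which is (P2). By Lemmas~\ref{strong} and~\ref{single}, $D$ is strongly connected and its in-degrees are at least $2$. Conditions (P1) and (P3) follow from parts (i) and (iii) of Proposition~\ref{blocks}.
\end{proof}

\section{How large is the type of an almost complete intersection?}
\label{sec:5}

We first bound the type from above.

\begin{Theorem}\label{upper}
If $H$ is an almost complete intersection with $e$ minimal generators, then $t(H)\le 2\cdot3^{e-3}$.
\end{Theorem}

\begin{proof}
By (\ref{glue}) and induction we may assume that $H$ is as in Theorem~\ref{main}(ii). Then $3\le|V|\le e$. By Theorem~\ref{McCuaig} there are three vertices $u_1,u_2,u_3$ which meet every cycle. Each class of coherent orders contains an order starting with $u_1$. There are $2$ possibilities for the relative position of $u_2$ and $u_3$. Each other vertex lies in one of the $3$ intervals into which $u_2$ and $u_3$ cut the order after $u_1$.

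We claim that these data determine the forward arcs. This is clear except for an arc with both ends in the same interval. Suppose such an arc is backward. A cycle of index $1$ through it stays in that interval and misses $u_1,u_2,u_3$, which is impossible. So the arc is forward. Now apply Theorem~\ref{PF}.
\end{proof}

Next we show that exponential growth does occur. For $k\ge2$ let $D_k$ have the $3k$ vertices $a_i,b_i,v_i$, $1\le i\le k$. We put $a_0=b_k$ and $b_0=a_k$. The arcs are
\[
a_{i-1}\to a_i,\quad b_{i-1}\to b_i,\quad a_{i-1}\to v_i,\quad b_{i-1}\to v_i,\quad v_i\to a_i,\quad v_i\to b_i
\]
for $1\le i\le k$, together with $a_k\to b_k$ and $b_k\to a_k$. This digraph is strongly connected, and all in-degrees and out-degrees are at least $2$.

\begin{Lemma}\label{ladder}
The digraph $D_k$ is intercyclic and has at least $2^k$ classes of coherent orders.
\end{Lemma}

\begin{proof}
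Every cycle contains $a_0$ or $b_0$. Of two disjoint cycles, one would run from $a_0$ to $b_k$ and the other from $b_0$ to $a_k$, and each would meet every pair $\{a_i,b_i\}$. For some $i$ the first passes from $a_{i-1}$ to $b_i$. Then the second passes from $b_{i-1}$ to $a_i$. Both contain $v_i$, a contradiction.

Consider the cycle $Z$ with vertices $a_0,\ldots,a_{k-1},b_0,\ldots,b_{k-1}$, and list them in this order. For each $i$, insert $v_i$ immediately after $a_{i-1}$ or immediately after $b_{i-1}$. This gives $2^k$ orders. In each of them the following cycles have index $1$: the cycle $Z$, the cycle $a_0\to b_0\to a_0$, and the two cycles
\[
v_i\to a_i\to\cdots\to b_{i-1}\to v_i,\qquad v_i\to b_i\to\cdots\to a_{i-1}\to v_i,
\]
where the dots follow $Z$. They cover all arcs, so the orders are coherent.

Replace the arc $a_{i-1}\to a_i$ of $Z$ by $a_{i-1}\to v_i\to a_i$. The resulting cycle has index $1$ if $v_i$ was inserted after $a_{i-1}$, and index $2$ otherwise. So the orders are pairwise inequivalent.
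\end{proof}

\begin{Lemma}\label{realize}
For each $k\ge2$ there is a numerical semigroup with $3k$ minimal generators which has a digraph presentation with digraph $D_k$.
\end{Lemma}

\begin{proof}
Attach to each arc $u\to v$ an exponent $c_{uv}$. It is $2$ on the arcs $v_i\to b_i$, a positive integer $\rho$ on the two arcs between $a_k$ and $b_k$, and $1$ on the others. Let $L$ be the square matrix whose row $v$ is
\[
\Bigl(\sum_{u\to v}c_{uv}\Bigr)\eb_v-\sum_{v\to u}c_{vu}\eb_u .
\]
Its rows add up to zero. By the Perron--Frobenius theorem, the solutions of $Ln=0$ are spanned by a vector $(n_v)$ of positive integers with greatest common divisor $1$. We take singleton blocks and $m_{uv}=c_{uv}n_v$. Then (P1) and (P2) hold.

Condition (P3) holds if $L$ has rank $3k-1$ modulo every prime $p$. So we must choose $\rho$ such that, over each field $\mathbb F_p$, the system
\[
\sum_{u\to v}c_{uv}(z_u-z_v)=0\qquad(v\in V)
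\]
has only constant solutions. We denote the value of a solution at a vertex by the name of the vertex. Put $\rho_k=\rho$, and $\rho_i=0$ for $i<k$. The equations at $a_i$, $b_i$ and $v_i$ are
\begin{align*}
a_{i-1}-v_i&=2(a_i-v_i)+\rho_i(a_i-b_i),\\
b_{i-1}-v_i&=3(b_i-v_i)-\rho_i(a_i-b_i),\\
a_{i-1}+b_{i-1}&=2v_i .
\end{align*}
They give $2(a_i-v_i)+3(b_i-v_i)=0$. With $y_i=a_i+b_i-2v_i$ we obtain
\[
a_i-v_i=3y_i,\qquad b_i-v_i=-2y_i,\qquad a_{i-1}-b_{i-1}=(12+10\rho_i)y_i .
\]
The solution is constant if all $y_i$ vanish. Since $y_i=(a_i+b_i)-(a_{i-1}+b_{i-1})$, and since $a_0=b_k$ and $b_0=a_k$, we have
\[
5y_i=(12+10\rho_{i+1})y_{i+1}\quad(1\le i<k),\qquad 5y_k=-12y_1,\qquad \sum_{i=1}^ky_i=0 .
\]

For $p=2,3$ we get $y_k=0$, and then all $y_i=0$. For $p=5$ the first two relations give $2y_i=0$ for all $i$. For $p>5$ we get $y_i=(5/12)^{i-1}y_1$ for $i<k$, and $y_k=-(12/5)y_1$. Hence $Ey_1=0$, where
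\[
E=\sum_{j=0}^{k-2}\Bigl(\frac5{12}\Bigr)^j-\frac{12}5 .
\]
This rational number is negative and does not depend on $\rho$. Choose $\rho$ such that $12+10\rho$ is divisible by each prime $p>5$ dividing the numerator of $E$. For these primes $y_{k-1}=0$, and so $y_1=0$. For the other primes $p>5$, the equation $Ey_1=0$ gives $y_1=0$. This proves (P3). The $n_v$ are minimal generators by Lemma~\ref{ladder} and Remark~\ref{minimalgens}.
\end{proof}

\begin{Theorem}\label{lower}
For each $e\ge6$ there is an almost complete intersection $H$ with $e$ minimal generators and $t(H)\ge2^{\lfloor e/3\rfloor}$.
\end{Theorem}

\begin{proof}
For $e=3k$ combine Lemmas~\ref{ladder} and~\ref{realize} with Proposition~\ref{sufficient} and Theorem~\ref{PF}. If $b\in H$ is odd and not a minimal generator, then $\langle 2n_1,\ldots,2n_e,b\rangle$ is a gluing with $e+1$ minimal generators. By (\ref{glue}) it is an almost complete intersection of the same type. This gives the other values of $e$.
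\end{proof}

\begin{Example}
For $k=2$ we have $E=-7/5$. The relations $5y_1=(12+10\rho)y_2$ and $5y_2=-12y_1$ give $(169+120\rho)y_1=0$. As $7$ does not divide $289$, we may take $\rho=1$. Number the vertices $a_0,b_0,v_1,a_1,b_1,v_2$ from $1$ to $6$. We obtain
\[
H=\langle 55,62,84,74,47,86\rangle ,
\]
and $I_H$ is minimally generated by
\begin{gather*}
x_1^4-x_2x_3x_4,\qquad x_2^3-x_1x_3x_5,\qquad x_3^2-x_4x_5^2,\\
x_4^2-x_2x_6,\qquad x_5^3-x_1x_6,\qquad x_6^2-x_1^2x_2 .
\end{gather*}
The cycles $(1\,2)$, $(1\,3\,5)$, $(1\,4\,6)$, $(2\,3\,4)$, $(2\,5\,6)$ cover all arcs. They have index $1$ for each of the following orders.
\[
\begin{array}{c|cccccc}
\pi&134625&146235&134256&142356&134562&123456\\ \hline
f_\pi&237&247&261&271&276&283
\end{array}
\]
So these six numbers lie in $\PF(H)$, and $t(H)>e-1$. Listing $\Ap(47,H)$ shows that there are no others. For the last order, Lemma~\ref{rows} gives
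\[
\RF(283)=\left(\begin{array}{rrrrrr}
-1&0&1&1&2&1\\
3&-1&0&0&2&1\\
2&2&-1&0&1&1\\
1&2&1&-1&2&0\\
2&1&1&1&-1&0\\
1&1&1&1&2&-1
\end{array}\right).
\]
\end{Example}

We have not determined the largest type exactly. For each fixed $e$, Theorems~\ref{PF} and~\ref{main} leave only finitely many digraphs to examine.

\begin{Question}
What is the largest type of an almost complete intersection with $e$ minimal generators? Is it $4$ for $e=5$?
\end{Question}

\end{document}
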